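\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\te}{\theta}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\ch}{ch}

\title[Heisenberg modules over noncommutative orbifolds]{Heisenberg modules and the structure of projective modules over noncommutative orbifolds}
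\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Rieffel's structure theorem for projective modules over noncommutative tori $A_\te$ to crossed products by finite groups $F\subset GL_n(\Z)$, and we determine the groups for which this is always possible. If $|F|$ is square-free, then $\K_0(A_\te\rtimes F)$ is generated by metaplectic Heisenberg modules. Under an irrationality hypothesis, which holds whenever $A_\te$ is simple, every finitely generated projective module is then a direct sum of Heisenberg modules. For every other finite group both statements fail in some dimension, but they always hold up to an integer multiple. The positive results also cover the Fourier action of $\Z_4$ in every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

A real skew-symmetric $n\times n$ matrix $\te$, viewed as an alternating form, determines the noncommutative torus $A_\te$. This is the universal C*-algebra on unitaries $U_x$, $x\in\Z^n$, with
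\[
U_xU_y=e^{\pi i\te(x,y)}\,U_{x+y}.
\]
A finite group $F\subset GL_n(\Z)$ that preserves $\te$ acts on $A_\te$ by $U_x\mapsto U_{gx}$. The crossed product $A_\te\rtimes F$ is called a noncommutative orbifold.

The vector bundles over noncommutative tori were described by Rieffel \cite{Ri}. He proved that if $\te$ has an irrational entry, then projective modules over $A_\te$ satisfy cancellation, and each of them is a direct sum of explicit modules built from the Heisenberg representation.

For orbifolds the corresponding problem was first studied in dimension two. Walters \cite{Wa} described the projective modules for the flip action of $\Z_2$. Later Echterhoff, L\"uck, Phillips and Walters \cite{ELPW} found bases of $\K_0(A_\te\rtimes F)$ for $F=\Z_2,\Z_3,\Z_4,\Z_6$. For the flip in higher dimensions, Konechny and Schwarz \cite{KS1} constructed equivariant Heisenberg modules and stated that these generate $\K_0$. In \cite{KS2} they suggested that for irrational $\te$ every projective module is a direct sum of such modules.

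Chakraborty and Luef \cite{CL} used metaplectic operators to make the Heisenberg module $\mathscr S(\R^m)$ equivariant for a cyclic group, and asked for generators of $\K_0(A_\te\rtimes F)$. Further modules were made equivariant in \cite{Ch1,CK}, and Chakraborty \cite{Ch2} gave a basis for the flip in all dimensions. As abstract groups, the $\K$-groups have been computed for cyclic $F$ acting freely outside the origin \cite{DL,LL} and for cyclic $F$ of square-free order \cite{SV}.

In this article a \emph{Heisenberg module} over $A_\te\rtimes F$ is a module $\mathscr S(\R^m)\otimes\C^r$, with a metaplectic action of a subgroup $G\subset F$, induced from a suborbifold $A_{\te'}\rtimes G$ (Definition \ref{def:heis}). We call $\te$ \emph{$F$-irrational} if it takes an irrational value on $\Z^n$, and also on $(1-g)\Z^n$ for each $g\ne1$ in $F$. This is automatic if $A_\te$ is simple. For actions that are free outside the origin it is Rieffel's hypothesis. The main result is the following.

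\begin{thm}\label{thm:A}
For a finite group $F$ the following are equivalent.
\begin{enumerate}
\item[(a)] The order of $F$ is square-free.
\item[(b)] For every embedding $F\subset GL_n(\Z)$ and every invariant $\te$, the group $\K_0(A_\te\rtimes F)$ is generated by Heisenberg modules.
\item[(c)] For every embedding $F\subset GL_n(\Z)$ and every invariant $F$-irrational $\te$, each projective module over $A_\te\rtimes F$ is a direct sum of Heisenberg modules.
\end{enumerate}
If (a) fails, then (b) and (c) fail for an action on a simple $A_\te$.
\end{thm}

The failure can be visible in the range of the trace. For $\Z_4$ acting on a six-dimensional simple torus, we find a projection whose trace is not an integer combination of traces of Heisenberg modules (Example \ref{ex:six}).

The positive half of Theorem \ref{thm:A} comes from a result that holds for all finite groups. Let $\cH(F)\subset\K_0(A_\te\rtimes F)$ be the subgroup generated by the Heisenberg modules.

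\begin{thm}\label{thm:B}
Let $F\subset GL_n(\Z)$ be any finite group preserving $\te$.
\begin{enumerate}
\item[(i)] The index $N$ of $\cH(F)$ is finite and does not depend on $\te$. If a prime $p$ divides $N$, then $p^2$ divides $|F|$. If a Sylow $2$-subgroup of $F$ is cyclic and acts freely outside the origin, then $N$ is odd.
\item[(ii)] Suppose that $\te$ is $F$-irrational. Then projective modules over $A_\te\rtimes F$ satisfy cancellation, and a projective module $\cE$ is a direct sum of Heisenberg modules if and only if $[\cE]\in\cH(F)$. In particular $\cE^{\oplus N}$ is always such a direct sum.
\end{enumerate}
\end{thm}

Thus Rieffel's theorem holds for the flip, cubic, Fourier and hexic actions in all dimensions (Corollary \ref{cor:free}). For the flip this is the statement suggested by Konechny and Schwarz, with Heisenberg modules understood as in Definition \ref{def:heis}.

Our method is to identify Heisenberg modules with the indices of Dirac operators on affine subtori of $\R^n/\Z^n$ (Section 4). Generation then becomes a problem in equivariant $\K$-homology that does not involve $\te$, which we solve one prime at a time in Section 5. In Section 6 we pass from generators to direct sums by using isogenies to make traces small. Section 7 contains the counterexamples.

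Notation: we write $e(t)=e^{2\pi it}$ and $\Z_m=\Z/m\Z$. A subscript $(p)$ denotes localisation at $p$, and $R(F)$ is the complex representation ring. Projective modules are finitely generated right modules, and forms are real, bilinear and alternating.

\section{Basics on noncommutative orbifolds}

Put $L=\Z^n$, $V=L\otimes\R$ and $B_\te=A_\te\rtimes F$. The algebra $B_\te$ is generated by $A_\te$ and unitaries $\delta_g$ with $\delta_gU_x\delta_g^*=U_{gx}$. It is a twisted group C*-algebra of $L\rtimes F$, and its canonical trace $\tau$ is faithful.

Projective $B_\te$-modules are the same as $F$-equivariant projective $A_\te$-modules (the Green--Julg theorem). The trace over $B_\te$ is $1/|F|$ times the trace over $A_\te$. For $G\subset F$, the inclusion $A_\te\rtimes G\subset B_\te$ gives a trace-preserving map $\Ind_G^F$ on $\K_0$.

Let $V=\bigoplus_\nu V_\nu$ be the isotypic decomposition with respect to the irreducible \emph{rational} representations $\nu$ of $F$. These are self-dual, so the $V_\nu$ are mutually orthogonal for every invariant form. We call $\nu$ \emph{irrational} if $\te$ takes an irrational value on $L\cap V_\nu$. If $\te$ is $F$-irrational, then every $g\neq1$ acts nontrivially on some irrational $V_\nu$, and $\te$ is $G$-irrational for every subgroup $G$.

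\begin{exa}
If $A_\te$ is simple, then $\te$ is $F$-irrational. Indeed, $(1-g)V$ is $\te$-orthogonal to its complement $V^g$. If $\te$ were rational on $(1-g)L$ for some $g\ne1$, then $U_x$ would be central for some $0\ne x\in(1-g)L$.
\end{exa}

\begin{lem}\label{lem:weyl}
Let $L'$ be an $F$-lattice whose rational constituents $\nu$ are all irrational. Let $\Omega$ be the space of invariant forms on $L'\otimes\R$, and let $\Omega'$ be a subgroup of finite index in the integral ones. Let $C\subset\Hom_F(L',L)$ have finite index and let $u:C\to\Omega$ be additive. For every $\varphi\in\Omega$ there is a sequence $c_j\in C$ such that
\[
c_j^*\te+u(c_j)\to\varphi\ \text{ in }\Omega/\Omega',\qquad e(\te(c_jx,y))\to1\quad(x\in L',\ y\in L).
\]
\end{lem}

\begin{proof}
The numbers $e(\te(cx,y))$, for $x,y$ in fixed bases, define a homomorphism from $C$ onto a dense subgroup of a compact abelian group $\Gamma$. We show that the resulting map $C\to\Omega/\Omega'\times\Gamma$ is equidistributed. A nontrivial character of $\Gamma$ gives a nontrivial character of $C$, which has mean zero. Any other nontrivial character of the product gives a function $e(q(c))$, where $q$ is a polynomial with quadratic part $\te(c_*b)$ and $b\in\Lambda^2L'_\Q$ is a nonzero invariant bivector. By Weyl's theorem this function has mean zero if some coefficient of $\te(c_*b)$ is irrational.

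Suppose all these coefficients are rational. Choose $\nu$ with $b_\nu\ne0$, and regard bivectors as skew maps. By semisimplicity, every rational $F$-map $V_\nu^*\to V_\nu$ is a sum of maps $c_1b\,c_2^t$ with $c_1,c_2$ rational $F$-maps. Taking skew parts and polarising, we see that the $c_*b$ span all rational invariant bivectors on $V_\nu$. Hence $|F|\te(x,y)=\te(\sum_ggx\wedge gy)$ is rational for $x,y\in L\cap V_\nu$, a contradiction.
\end{proof}

The next proposition uses the approximate divisibility argument of Blackadar, Kumjian and R\o rdam \cite{BKR}. We also use the following fact \cite[Section 2.5]{JL}: if $A_\te$ is simple, then $B_\te$ is simple, has tracial rank zero and has a unique tracial state.

\begin{prp}\label{prp:cancel}
If $\te$ is $F$-irrational, then projective $B_\te$-modules with the same class in $\K_0$ are isomorphic.
\end{prp}

\begin{proof}
Let $L'$ be the part of $L$ lying in the sum of the irrational $V_\nu$. The group $F$ acts faithfully on $L'$. The common kernel of all invariant forms on an irrational $V_\nu$ is a proper rational subspace, stable under $F$ and under all rational $F$-automorphisms, so it is zero. Hence $A_{\te_0}$ is simple for a generic invariant form $\te_0$ on $L'$. Apply Lemma \ref{lem:weyl} with $\varphi=\te_0$, $u=0$ and $\Omega'$ the group of even forms. Then $U_x\mapsto u_x=(U_{c_jx})_j$ is a unital equivariant embedding of $A_{\te_0}$ into the commutant of $A_\te$ in its ultrapower.

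We first show that nonzero projections over $B_\te$ are full. Let $\rho$ be a tracial state of $B_\te$, extended to the ultrapower. For $a\in A_\te$ and $g\neq1$ we have
\[
\rho(a\delta_g)=\rho(u_xa\delta_gu_x^*)=\rho(u_xu_{gx}^*\,a\delta_g).
\]
Since $A_{\te_0}$ has a unique trace, infinitely many of the $u_xu_{gx}^*$ are orthonormal for $\rho$. Bessel's inequality gives $\rho(a\delta_g)=0$. All tracial states of $A_\te$ agree on $\K_0$ by \cite{El}, so $\rho=\tau$ on $\K_0(B_\te)$. Every nonzero quotient of $B_\te$ has a tracial state, because $L\rtimes F$ is amenable. As $\tau$ is faithful, fullness follows.

The corner $A_{\te_0}^F$ of $A_{\te_0}\rtimes F$ is simple and infinite dimensional, with tracial rank zero and a unique trace. Given $k$, choose a class $x$ in its $\K_0$-group with normalised trace between $1/(k+1)$ and $1/k$. The identity $1=k((k+1)x-1)+(k+1)(1-kx)$ shows that this corner contains a unital copy of $M_k\oplus M_{k+1}$. So $B_\te$ contains approximately central unital copies of $M_k\oplus M_{k+1}$.

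Let $q_1,q_2$ be nonzero projections with the same class. Since they are full, $q_1^{\oplus k}\sim q_2^{\oplus k}$ for all large $k$. Choose a copy of $M_k\oplus M_{k+1}$ that almost commutes with the entries of $q_1,q_2$ and of the partial isometries for $k$ and $k+1$. After a small perturbation these entries lie in its commutant. If $a,b$ are minimal projections in the two summands, then
\[
q_1\sim(q_1a)^{\oplus k}\oplus(q_1b)^{\oplus(k+1)}\sim(q_2a)^{\oplus k}\oplus(q_2b)^{\oplus(k+1)}\sim q_2.\qedhere
\]
\end{proof}

\section{Heisenberg modules over noncommutative orbifolds}

We start from the following data:
\begin{itemize}
\item a subgroup $G\subset F$ and a vector $y\in V$ with $gy-y\in L$ for all $g\in G$;
\item a $G$-invariant subgroup $L'\subset L$, with real span $W$;
\item a $G$-invariant form $\beta$ on $W$ such that $\eta=\te|_W+\beta$ is nondegenerate;
\item a $G$-equivariant unitary right action of $A_{-\beta}$, the noncommutative torus of $(L',-\beta)$, on a Hilbert space $\pi$ of finite dimension $r\geq1$.
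\end{itemize}

Let $\dim W=2m$. The Heisenberg representation of $(W,\eta)$ is a right action of operators $U^\eta_w$, $w\in W$, on $\mathscr S(\R^m)$. Choose a $G$-invariant complex structure compatible with $\eta$. The metaplectic operators of the elements of $G$, normalised to fix the corresponding Gaussian, form a representation of $G$. For cyclic $G$ this is, up to a character, the action used in \cite{CL}.

On $\mathscr S(\R^m)\otimes\pi$ the operators $U_x=U_x^\eta\otimes U_x^{-\beta}$, $x\in L'$, satisfy the relations of $A_{\te'}$, where $\te'=\te|_W$. We complete this space for the inner product
\begin{equation}\label{eq:ip}
\langle\xi,\xi'\rangle=\sum_{x\in L'}(\xi U_x,\xi')\,U_x .
\end{equation}
By \cite{Ri} the result is a projective $A_{\te'}$-module of trace $r|\pf\eta|$, where the pfaffian is taken in a basis of $L'$. It is $G$-equivariant, and so it is a projective module $\cE'$ over $A_{\te'}\rtimes G$.

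Conjugation by $U_y^*$ in the twisted group algebra of $V\rtimes F$ gives an embedding $j_y:A_{\te'}\rtimes G\to B_\te$, namely
\[
j_y(U_x)=e(\te(x,y))U_x,\qquad j_y(\delta_g)=e(-\te(y,gy)/2)\,U_{gy-y}\delta_g .
\]

\begin{dfn}\label{def:heis}
A \emph{Heisenberg module} over $B_\te$ is a module of the form $\cE'\otimes_{j_y}B_\te$. Its trace is $r|\pf\eta|/|G|$.
\end{dfn}

Induction from subgroups of $F$, and tensoring with representations of $F$, preserve this class of modules.

\begin{exa}
For $L'=0$ we obtain the modules defined by representations of finite subgroups of $L\rtimes F$, such as the projections $\frac12(1\pm U_x\delta_g)$ for the flip. For $G=F$, $L'=L$, $y=0$, $\beta=0$ and trivial $\pi=\C$ we obtain the module of \cite{CL}.
\end{exa}

\begin{rmk}\label{rmk:rieffel}
Let $F$ be trivial. Rieffel's standard modules are completions of $\mathscr S(\R^m\times\Z^q)\otimes\C^r$, where $L$ moves the $\Z^q$-coordinate through a homomorphism $L\to\Z^q$ with finite cokernel. Decomposing over $\Z^q$ exhibits such a module as a finite direct sum of Heisenberg modules, with $L'$ the kernel of this homomorphism and a common $\beta$. So \cite[Theorem 6.1 and Corollary 7.2]{Ri} give the following: if $\te$ has an irrational entry, every element of $\K_0(A_\te)$ of positive trace is a sum of classes of Heisenberg modules.
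\end{rmk}

\section{A look at equivariant $\K$-homology}

Let $T=V/L$ and $\K_*^F(T)=\KK^F_*(C(T),\C)$. This group is finitely generated. For $\te=0$, the Poincar\'e bundle gives an isomorphism $\K_0^F(T)\cong\K_0(B_0)$ \cite{NPW}. We now describe the classes that correspond to Heisenberg modules.

For a form $\beta$ on a vector space $W$, functions on $W$ carry the right translations and the connection
\begin{equation}\label{eq:mag}
(\xi U_x^\beta)(v)=e(\beta(v,x)/2)\,\xi(v-x),\qquad\nabla^\beta_w=\partial_w-\pi i\beta(w,v).
\end{equation}
These commute with each other, and $\nabla^\beta$ has curvature $2\pi i\beta$.

Let $G$ act linearly on a torus $T'=W/L'$. We call an equivariant Hermitian bundle $E$ on $T'$ \emph{homogeneous} if it has an invariant unitary connection with constant scalar curvature $2\pi i\beta$. Radial parallel transport identifies its pullback to $W$ with $W\times\pi$, where $\pi=E_0$, with the connection $\nabla^\beta$. The deck transformations then have the form $U_x^\beta\otimes U_x^{-\beta}$, for an equivariant action of $A_{-\beta}$ on $\pi$. So homogeneous bundles correspond to the pairs $(\beta,\pi)$ of Section 3, without the nondegeneracy condition.

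Every equivariant line bundle is homogeneous, because it has an invariant connection with harmonic curvature. If $\gamma$ is an invariant form with even values on $L'$, then $\pi=\C$ with trivial actions defines a line bundle $\lambda_\gamma$, and $\lambda_{\gamma+\gamma'}=\lambda_\gamma\otimes\lambda_{\gamma'}$. If $\gamma$ is divisible by $2|G|$, all isotropy groups act trivially on the fibres of $\lambda_\gamma$. In that case $\lambda_\gamma-1$ vanishes on the $0$-skeleton of a $G$-triangulation, so
\begin{equation}\label{eq:nil}
\lambda_\gamma-1\ \text{ is nilpotent in }\K^0_G(T').
\end{equation}

\begin{dfn}
Let $G\subset F$ act linearly on $T'=W/L'$, and suppose that $W$ or $W\oplus\R$ has an invariant complex structure. Let $[T']$ be the resulting fundamental class. Let $f=y+\iota:T'\to T$ be an affine $G$-map with $\iota:L'\to L$ injective, and let $E$ be homogeneous. We call
\[
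\Ind_G^Ff_*(E\cap[T'])\in\K_*^F(T)
\]
a \emph{linear class}. We write $\cL_*^F(T)$ for the subgroup generated by the linear classes.
\end{dfn}

Changing the complex structure multiplies $[T']$ by a sign and a character of $G$. The groups $\cL_*$ are $R(F)$-modules. They are preserved by induction and by affine maps with finite fibres. These definitions also make sense when $F$ does not act faithfully.

\begin{prp}\label{prp:index}
There is an isomorphism $\mu_\te:\K_0^F(T)\to\K_0(B_\te)$, compatible with restriction, induction and the action of $R(F)$, with the following property. If $\eta=\iota^*\te+\beta$ is nondegenerate, then $\mu_\te$ sends the linear class above to plus or minus the class of the Heisenberg module with data $(G,y,\iota L',\beta,\pi\otimes\chi)$, for a character $\chi$ of $G$.
\end{prp}

\begin{proof}
The translations $U_x^\te$, $x\in L$, of \eqref{eq:mag} complete the finitely supported functions on a coset $v+L$ to a free $A_\te$-module of rank one. These modules form an $F$-equivariant bundle $\cM_\te$ over $T$, with connection $\nabla^\te$. Define
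\[
\mu_\te(x)=[\cM_\te]\otimes_{C(T)}x\in\KK^F(\C,A_\te)=\K_0(B_\te).
\]
The stated compatibilities are properties of the Kasparov product. The bundle $\cM_0$ is the Poincar\'e bundle, so $\mu_0$ is bijective. The same formula defines a map into $\K_0$ of the continuous field $(B_{t\te})_{t\in[0,1]}$, whose evaluation maps are isomorphisms in $\K$-theory \cite[Section 1]{ELPW}. Hence $\mu_\te$ is bijective.

Right multiplication by $U_y$ identifies $f^*\cM_\te$ with the bundle induced from $\cM_{\te'}$ along $j_y$, where $\te'=\iota^*\te$. It remains to compute the index of the Dolbeault operator of $T'$ with coefficients in $E\otimes\cM_{\te'}$. At the cost of a sign and a character, we may use an invariant complex structure for which the curvature $2\pi i\eta$ is positive.

Pointwise multiplication identifies sections of $E\otimes\cM_{\te'}$ with $\pi$-valued functions on $W$. The connection becomes $\nabla^\eta$, the unitary $U_x$ acts as $U_x^\eta\otimes U_x^{-\beta}$, and the inner product is \eqref{eq:ip}. Localising at the faithful trace gives the Dolbeault operator on $L^2(W)$ in a constant positive magnetic field. By the Bochner--Kodaira formula, $0$ is isolated in its spectrum and its kernel lies in degree zero. This kernel is the Bargmann--Fock space tensored with $\pi$.

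The index is therefore the range of the Bargmann projection on our Hilbert module. This projection has a Gaussian integral kernel, so its range is the completion of the rapidly decreasing holomorphic sections. These form the Fock model of $\mathscr S(\R^m)\otimes\pi$, in which $G$ acts metaplectically. Thus the index is $[\cE']$.
\end{proof}

\begin{cor}\label{cor:nondeg}
Each even linear class is an integer combination of linear classes with the same $G$ and $f$ and with $\eta$ nondegenerate. Hence $\mu_\te(\cL_0^F(T))=\cH(F)$.
\end{cor}

\begin{proof}
Since $W$ has an invariant complex structure, it has a nondegenerate invariant form $\gamma$. We may take $\gamma$ integral and divisible by $2|G|$. The form $\eta+k\gamma$ is nondegenerate for all $k\ge k_0$, for some $k_0\geq1$. By \eqref{eq:nil} a power of $\lambda_{k_0\gamma}-1$ vanishes, so $1$ is an integer combination of the $\lambda_{k\gamma}$ with $k\geq k_0$.
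\end{proof}

\section{Generators of $\K_0(A_\te\rtimes F)$}

We first treat a group of odd prime order. The computation of Tate cohomology in the next proof follows Davis and L\"uck \cite[Lemma 1.10]{DL}; in addition we keep track of the ring structure. By the Diederichsen--Reiner theorem \cite[Section 74]{CR}, a lattice over a group $P$ of order $p$ becomes, after localisation at $p$, a direct sum of copies of $\Z$, $\Z[P]$ and the augmentation ideal $I\cong I^*$.

\begin{lem}\label{lem:prime}
Let $P$ have odd prime order $p$, and suppose that $L^P=0$. Then $\K^*_P(T)_{(p)}$ is spanned by equivariant line bundles and by transfers of classes in $\K^*(T)$.
\end{lem}

\begin{proof}
We localise everything at $p$. Then $\Ho^*(T)=\Lambda^*(I^b)$ for some $b$. This is the direct sum of the modules $\Lambda^\alpha=\bigotimes_j\Lambda^{\alpha_j}I$, with $0\le\alpha_j\le p-1$.

Let $x_j\in\Ho^1(P,\Lambda^1)$ be the class of $0\to I\to\Z[P]\to\Z\to0$ in the $j$-th summand. For $1\leq k\leq p-1$ there is an exact sequence
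\[
0\to\Lambda^kI\to\Lambda^k\Z[P]\to\Lambda^{k-1}I\to0 .
\]
Its middle term is free, since $P$ permutes the $k$-element subsets of $P$ freely. Its connecting map is, up to sign, the product with the class of the first sequence. Tensoring with the other factors shows that multiplication by $x_j$ is an isomorphism from the Tate cohomology of $\Lambda^{\alpha-e_j}$ to that of $\Lambda^\alpha$, when $\alpha_j\geq1$. Hence $\widehat\Ho{}^*(P,\Lambda^*)$ has the $\Fp$-basis $u^ax^\alpha$, $a\in\Z$, where $u$ generates $\Ho^2(P,\Z)$.

Let $T_P$ be the Borel construction, and consider the spectral sequence $E_2^{i,k}=\Ho^i(P,\Lambda^k)\Rightarrow\Ho^*(T_P)$. A monomial $u^ax^\alpha$ with $i=2a+|\alpha|\geq0$ is a product of elements $u$, $x_j$ and $u^{-1}x_jx_l$, all of total degree two. So $E_2$ is spanned by products of elements of total degree two, together with the norms in the column $i=0$. The former survive, because $E_2^{i,k}=0$ for $i>0$ and $i+k$ odd. The latter survive, because they are restrictions of transfers. It follows that $\Ho^*(T_P)$ is spanned by transfers and by products of classes in $\Ho^2(T_P)$.

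Let $\mathcal S\subset\K_P^*(T)$ be the span in the statement; it is an $R(P)$-submodule. Classes in $\Ho^2(T_P)$ are spanned by first Chern classes of equivariant line bundles $\lambda_j$. The product $\prod(\lambda_j-1)$ has leading term $\prod c_1(\lambda_j)$ in the skeletal filtration of $\K^*(T_P)$. Every class in $\Ho^*(T)$ is also the leading term of a class in $\K^*(T)$. So every class in $\Ho^*(T_P)$ is the leading term of an element of $\mathcal S$. By induction over the skeleta, each element of $\K_P^*(T)$ agrees with an element of $\mathcal S$ on the finite subcomplex $(T\times S^1)/P\subset T_P$.

Let $t$ be the character by which $P$ acts on $S^1$. By the Gysin sequence, the kernel of $\K^*_P(T)\to\K^*_P(T\times S^1)$ is $(1-t)\K^*_P(T)$. Thus $\K_P^*(T)=\mathcal S+(1-t)\K_P^*(T)$. The ring $R(P)_{(p)}$ is local and $1-t$ lies in its maximal ideal, so Nakayama's lemma finishes the proof.
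\end{proof}

\begin{thm}\label{thm:gen}
Let $p$ be a prime. Suppose that $p^2$ does not divide $|F|$, or that $p=2$ and a Sylow $2$-subgroup is cyclic and acts freely on $L\setminus\{0\}$. Then $\cL_*^F(T)_{(p)}=\K_*^F(T)_{(p)}$.
\end{thm}

\begin{proof}
Again we localise at $p$. The proof has three parts.

\medskip\noindent\textbf{First part} (reduction to $p$-groups). By Brauer's theorem \cite[Chapter 10]{Se}, $1\in R(F)$ is a sum of characters induced from subgroups $C\times P$, where $C$ is cyclic of order prime to $p$ and $P$ is a $p$-group. Let $e_C\in R(C)$ be the idempotent given by the characteristic function of the set of generators of $C$. Then $1=\sum_{D\subset C}[C:D]^{-1}\Ind_D^Ce_D$. So $\K_*^F(T)$ is spanned by classes induced from the groups $e_C\K_*^{C\times P}(T)$.

The idempotent $e_C$ restricts to zero on every proper subgroup of $C$. It therefore kills the $\K$-homology of every orbit outside $T^C$, and
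\[
e_C\K_*^{C\times P}(T)=e_C\K_*^{C\times P}(T^C)=e_CR(C)\otimes\K_*^P(T^C).
\]
The component group $\Ho^1(C,L)$ of $T^C$ has order prime to $p$. Let $Z$ be a component, with stabiliser $P_Z$. For $z\in Z$, a suitable integer multiple of $\sum_{g\in P_Z}gz$ lies in $Z$ and is fixed by $P_Z$. So $Z$ is a translate, by a fixed point, of the torus of the lattice $L^C$. It is therefore enough to prove the theorem when $F=P$ is a $p$-group satisfying the hypothesis.

\medskip\noindent\textbf{Second part} (change of lattice). Let $L'\subset L$ be an invariant sublattice of index prime to $p$, and let $f:T'\to T$ be the corresponding covering. The composite of $f_*$ with the transfer is the cap product with a bundle of rank prime to $p$. This cap product is bijective on each orbit $P/G$, because $R(G)_{(p)}$ is local. By the five lemma it is bijective on $T$. So $f_*$ is onto, and we may replace $L$ by $L'$.

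We may thus assume that $L=L_0\oplus L_1$, where $P$ permutes a basis of $L_1$ up to sign, and either $L_0=0$, or $p$ is odd and $L_0=I^b$. For $|P|=p$ this follows from the Diederichsen--Reiner theorem, since $I$ is the sign representation when $p=2$. For a free action of $\Z_{2^k}$, the lattice $L$ contains a free module over $\Z[e(2^{-k})]$ with odd index, and such a module has a signed permutation basis.

\medskip\noindent\textbf{Third part} (coordinate subtori). Write $T=T_0\times T_1$, and filter $T_1$ by the unions of its coordinate subtori $T^J$. The open cell of $T^J$ is a representation $\R^J$ of the stabiliser $P_J$, with origin at $(\frac12,\dots,\frac12)$. By the long exact sequences of the filtration, it suffices to show that linear classes of $T_0\times T^J$ restrict to generators of
\[
\KK_*^{P_J}(C_0(T_0\times\R^J),\C).
\]

Suppose that $P_J$ preserves the orientation of $\R^J$. Since $P_J$ is cyclic, $\R^J$ or $\R^J\oplus\R$ has an invariant complex structure. By the Thom isomorphism, the group above consists of the restrictions of the classes $x\times[T^J]$, with $x\in\K_*^{P_J}(T_0)$. It remains to see that linear classes generate $\K_*^{P_J}(T_0)$. This is clear if $L_0=0$, which in particular proves the theorem for the trivial group. In the remaining case it follows from Lemma \ref{lem:prime} and Poincar\'e duality on the complex torus $T_0$.

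Suppose that $P_J$ does not preserve the orientation. Then $T_0$ is a point and $|P_J|=2$. The generator of $P_J$ either reverses a coordinate $t_j$ or exchanges $t_i$ with $\pm t_j$. The equation $t_j=\frac12$, respectively $t_i=\pm t_j$, defines an invariant affine subtorus of $T^J$. It meets the open cell in a hyperplane $W$, with $\R^J=W\oplus\sigma$ for the sign representation $\sigma$, and $P_J$ preserves the orientation of $W$. The group $\KK^{P_J}_*(C_0(\sigma),\C)$ is generated over $R(P_J)$ by the origin. Indeed, the complement of the origin is a free orbit of lines, and the boundary map is the injective map $\Ind:\Z\to R(P_J)$. By the Thom isomorphism for $W$, the class of our subtorus restricts to an $R(P_J)$-generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
By Corollary \ref{cor:nondeg}, $\K_0(B_\te)/\cH(F)$ is isomorphic to $\K_0^F(T)/\cL_0^F(T)$. This group is finitely generated and does not depend on $\te$. By Theorem \ref{thm:gen} it vanishes after localisation at each of the stated primes, and in particular it is finite.
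\end{proof}

\section{Direct sums of Heisenberg modules}

A map between abelian groups is called \emph{polynomial} if all its differences of some fixed order vanish. A polynomial map from a lattice to a finite abelian group is periodic.

\begin{lem}\label{lem:poly}
Let $F$ act linearly on $T'=W/L'$, let $f:T'\to T$ be an $F$-map and let $x\in\K_*^F(T')$. Then $c\mapsto(f+c)_*x$ is polynomial on $|F|\cdot\Hom_F(L',L)$.
\end{lem}

\begin{proof}
Take $k>\dim T'$ and elements $c_1,\dots,c_k$ of this group. For $G\subset F$, the component group of $T^G$ is killed by $|G|$. So each $c_j$ maps $(T')^G$ into the identity component of $T^G$. It is therefore $F$-homotopic to a map that vanishes on the $0$-skeleton of an $F$-triangulation of $T'$. By equivariant cellular approximation of the diagonal $T'\to(T')^k$, the map $(c_1,\dots,c_k)$ is $F$-homotopic to a map into $Y=\bigcup_jY_j$, where $Y_j\subset T^k$ is the set on which the $j$-th coordinate is zero.

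Let $\varepsilon_j$ be the self-map of $T\times T^k$ that sets this coordinate to zero. The idempotent $\prod_j(1-\varepsilon_{j*})$ vanishes on the $\K$-homology of $T\times Y'$ whenever $Y'$ is an intersection of one or more of the $Y_j$. By Mayer--Vietoris it vanishes on $\K_*^F(T\times Y)$. So it kills $(f,c_1,\dots,c_k)_*x$. Pushing forward by the sum map $T\times T^k\to T$, we find that the $k$-th difference at $f$ is zero. This holds for every $f$, which proves the lemma.
\end{proof}

\begin{thm}\label{thm:cone}
If $\te$ is $F$-irrational, then every $x\in\cH(F)$ with $\tau(x)>0$ is a sum of classes of Heisenberg modules.
\end{thm}

\begin{proof}
We use induction on $|F|$. The trivial group is covered by Remark \ref{rmk:rieffel}, so let $F\ne1$. We identify $\K_0(B_\te)$ with $\K_0^F(T)$ by means of $\mu_\te$.

\medskip\noindent\textbf{First part} (reduction to small traces). Let $S$ be the monoid generated by the classes of Heisenberg modules, and put
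\[
D=\sum_{G\subsetneq F}\Ind_G^F\cH(G).
\]
Every element of $D$ of positive trace lies in $S$. Indeed, $\tau(\K_0(A_\te))$ is dense in $\R$. By moving classes induced from $A_\te$ between the summands, we can give each summand positive trace, and then the induction hypothesis applies.

Let $Z$ be the set of $x\in\cH(F)$ that are congruent modulo $D$ to elements of $S$ of arbitrarily small trace. It is a monoid containing $D$. It is also a group: if $\mathrm{reg}$ is the regular representation and $s\in S$, then $\mathrm{reg}\cdot s\in D$, so $-s\equiv(\mathrm{reg}-1)s\in S$ modulo $D$. If $x\in Z$ has positive trace, choose $s\in S$ with $x-s\in D$ and $\tau(s)<\tau(x)$. Then $x-s\in S$, and so $x\in S$.

It therefore suffices to show that $Z$ contains every even linear class
\[
h=f_*(E\cap[T']),\qquad f=y+\iota,
\]
with $G=F$ and $\eta$ nondegenerate. Choose $1\neq g\in F$, taking a generator if $F$ is cyclic. Choose an irrational $\nu$ on which $g$ acts nontrivially.

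\medskip\noindent\textbf{Second part} (we may assume that $W_\nu\neq0$). Suppose that $W_\nu=0$. There is a nonzero invariant rational form on $V_\nu$. Let $W''$ be an invariant rational complement of its kernel. With a compatible invariant complex structure, $T''=W''/(L\cap W'')$ is an abelian variety. Let $\lambda$ be an ample equivariant line bundle on the dual variety, and let $E''$ be its Fourier--Mukai transform, an equivariant bundle on $T''$.

By \cite[Theorem 2.2 and Proposition 3.11]{Mu}, the total cohomology of $E''$ is one dimensional, and the pullback of $E''$ under the polarisation isogeny is $\Ho^0(\lambda)\otimes\lambda^{-1}$. Holomorphic automorphisms of this pullback are constant matrices. Hence its constant curvature connection is invariant under $F$ and under the deck transformations. After averaging the metric we see that $E''$ is homogeneous. Twisting by a character, we may assume that its equivariant index is $\pm1$.

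Let $\iota'':T''\to T$ be the inclusion, and put
\[
h_j=(f+j|F|\iota'')_*\big((E\boxtimes E'')\cap[T'\times T'']\big).
\]
Then $h_0=\pm h$. By Lemma \ref{lem:poly}, $h_0$ is an integer combination of the $h_j$ with $j\ge1$. These are linear classes on $W\oplus W''$. Since $Z$ is a group, Corollary \ref{cor:nondeg} reduces us to the case $W_\nu\ne0$.

\medskip\noindent\textbf{Third part} (shrinking the trace). Let $L'_\nu$ be the projection of $L'$ to $W_\nu$. Let $k$ be a multiple of $2|F|$, and also of a prime modulo which $\iota$ is injective. Take $c\in k\Hom_F(L'_\nu,L)$, and let $\gamma$ be $k$ times an integral invariant form on $L'_\nu$. We pull both back to $L'$. Then $\iota+c$ is injective, so
\[
h(c,\gamma)=(f+c)_*\big((E\otimes\lambda_\gamma)\cap[T']\big)
\]
is a linear class.

We claim that $h(c,\gamma)-h$ has finite order modulo $D$. By Theorem \ref{thm:B}(i), $D\otimes\Q$ contains all classes induced from proper subgroups. If $F$ is not cyclic, Artin's induction theorem shows that $\cH(F)/D$ is finite. If $F$ is cyclic, then $1-e_F$ is rationally a sum of induced characters, so we need only check that $e_Fh(c,\gamma)=e_Fh$ rationally. As in the proof of Theorem \ref{thm:gen}, the class $e_F(E\cap[T'])$ comes from $(T')^F$. Since $W_\nu^F=0$ and $2|F|$ divides $k$, the map $c$ vanishes on $(T')^F$ and $\lambda_\gamma$ is equivariantly trivial there. This proves the claim.

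By Lemma \ref{lem:poly} and \eqref{eq:nil}, the map $(c,\gamma)\mapsto h(c,\gamma)-h$ is polynomial. Modulo $D$ it takes values in the finite torsion subgroup of $\cH(F)/D$, so it is periodic. After replacing $k$ by a multiple, we have
\[
h(c,\gamma)\equiv h\pmod D\qquad\text{for all }c,\gamma .
\]

The form attached to $h(c,\gamma)$ is
\[
(\iota+c)^*\te+\beta+\gamma=\eta+c^*\te+u(c)+\gamma,
\]
where $u(c)=\te(\iota\,\cdot,c\,\cdot)+\te(c\,\cdot,\iota\,\cdot)$. On the isotypic components other than $W_\nu$ it agrees with $\eta$, and so is nondegenerate there. By Lemma \ref{lem:weyl}, its restriction to $W_\nu$ runs through a dense subset of the invariant forms on $W_\nu$. As a function of this restriction, the pfaffian is a nonzero polynomial that vanishes at $0$. We can therefore make the pfaffian nonzero and arbitrarily small. By Proposition \ref{prp:index}, one of $\pm h(c,\gamma)$ is then the class of a Heisenberg module of arbitrarily small trace. Hence $h\in Z$.
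\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Cancellation is Proposition \ref{prp:cancel}. A nonzero projective module has positive trace. If its class lies in $\cH(F)$, then by Theorem \ref{thm:cone} it has the class of a direct sum of Heisenberg modules, and by cancellation it is isomorphic to that sum.
\end{proof}

\section{Groups of order divisible by $p^2$}

Forgetting the group action and taking the Chern character gives a map
\[
\ch:\K_0^F(T)\to\K_0(T)=\Lambda^{\mathrm{even}}L .
\]
A linear class is sent to $\sum_{g\in F/G}g\,s$, where $s=\iota_*(re^{-\beta}\cap[T'])$ and $[T']$ now denotes the homology class. We also have
\begin{equation}\label{eq:trace}
\tau(\mu_\te(x))=|F|^{-1}\langle e^{-\te},\ch x\rangle .
\end{equation}
For Heisenberg modules this is the trace formula of Definition \ref{def:heis}, and these generate a subgroup of finite index.

Call $s\in\Lambda^{\mathrm{even}}L$ \emph{pure} if $s=a\,v_1\wedge\dots\wedge v_k\wedge\exp(b)$, with $a\in\Q$, $v_i\in L_\Q$ and $b\in\Lambda^2L_\Q$. These are the pure spinors of \cite{Che}, together with $0$. Purity is preserved by linear maps, and also by contraction with $\exp(\varphi)$ for an integral form $\varphi$ \cite[Chapter III]{Che}. Writing $\beta$ in normal form shows that the element $s$ above is pure.

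Let $\Pi(F,L)$ be the group generated by the sums $\sum_{g\in F/G}gs$, where $G\subset F$ and $s$ is pure and $G$-invariant. Then $\ch\cL_0^F(T)\subset\Pi(F,L)$. The double coset formula gives $\Pi(F,L)\subset\Pi(P,L)$ for $P\subset F$. We shall use the following test.
\begin{quote}
$(*)$ Let $P$ be a $p$-group and let $\Phi:\Lambda^{\mathrm{even}}L\to\Z$ be an invariant homomorphism. If $p$ divides $\Phi(s)$ for every $P$-invariant pure $s$, then $p$ divides $\Phi$ on all of $\Pi(P,L)$.
\end{quote}
This holds because $\Phi(\sum_{g\in P/G}gs)=[P:G]\Phi(s)$.

\subsection{Classes coming from graphs}

For a finite $P$-set $S$, let $I_S$ be the kernel of the augmentation $\Z[S]\to\Z$. Let $\Theta_S$ be the graph with two fixed vertices and edge set $S$, so that $\Ho_1(\Theta_S)=I_S$. Sending the point $t\in[0,1]$ of the edge $s$ to $t(s-|S|^{-1}\sum_{s'}s')$ defines an equivariant map from $\Theta_S$ to the torus of $I_S$. It induces the identity on $\Ho_1$.

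The reduced $\K$-homology of a smash product is a natural direct summand of the $\K$-homology of the product. Hence a class in $\widetilde\K^P_*(\Theta_{S_1}\wedge\dots\wedge\Theta_{S_k})$ gives a class on the torus of $\bigoplus_jI_{S_j}$. The two classes have the same Chern character, which lies in $I_{S_1}\otimes\dots\otimes I_{S_k}$.

The space $\Theta_S\wedge\Theta_{S'}$ is the suspension of the complete bipartite graph $S*S'$. Let $C=\langle g\rangle$ be a nontrivial cyclic group. In $C*C$, the edges $(h,h)$ and $(gh,h)$, for $h\in C$, form a polygon that $C$ rotates. Its suspension is the one-point compactification of a complex character. The Thom class of this sphere gives
\begin{equation}\label{eq:omega}
x_C\in\widetilde\K_0^C(\Theta_C\wedge\Theta_C),\qquad\ch x_C=\omega_C=\sum_{h\in C}(h-gh)\otimes h\in I_C\otimes I_C .
\end{equation}
The tensor $\omega_C$ is unimodular, since $1-g$ maps $I_C^*=\Z[C]/\Z\sum h$ isomorphically onto $I_C$.

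\subsection{The cyclic group of order $p^2$}

Let $P=\Z_{p^2}$, $d=p^2-1$ and $L=I_P\oplus I_P$. In a suitable basis, $\omega_P=\sum_{j=1}^de_j\wedge f_j$. Let $\varphi=\sum e_j^*\wedge f_j^*$ be the dual invariant form. For $s\in\Lambda^{\mathrm{even}}L$ put
\[
Q_s(z)=\langle\exp(z\varphi),s\rangle\in\Z[z].
\]
Let $\Phi(s)$ be the coefficient of $z$ in $Q_s$ minus the coefficient of $z^p$.

\begin{prp}\label{prp:cyclic}
The prime $p$ divides $\Phi$ on $\Pi(P,L)$, while $\Phi(\omega_P)=d$. In particular $\ch x_P\notin\Pi(P,L)$.
\end{prp}

\begin{proof}
We have $Q_{\omega_P}(z)=dz$. By $(*)$ it remains to consider an invariant pure $s$. We may assume that $s$ is primitive and that $Q_s\not\equiv0\pmod p$. Contracting $s$ with $\exp(z_0\varphi)$, for $z_0\in p\Z$, replaces $Q_s(z)$ by $Q_s(z+z_0)\equiv Q_s(z)$. So we may also assume that $Q_s(0)\ne0$. Then $s=a\exp(b)$ with $b$ invariant.

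In a suitable basis of $L$ we have $b=\sum(k_j/l_j)\,e_j'\wedge f'_j$, with the fractions in lowest terms. Since $s$ is primitive, $a=\pm\prod l_j$. Thus the $P$-lattice $\Lambda=\{\xi\in L^*:b\xi\in L\}$ has index $a^2$ in $L^*$. The pfaffian identity $\langle\exp(z\varphi),\exp b\rangle^2=\det(1\pm z\varphi b)$, in which the sign depends only on conventions, gives
\[
Q_s(z)^2=\pm\det(X+zY).
\]
Here $X,Y:\Lambda\to L^*$ are the inclusion and $\pm\varphi b$. Both are maps of $P$-lattices.

Reduce modulo $p$. The determinant is not identically zero, so $\Lambda/p\Lambda$ and $L^*/pL^*$ become isomorphic $P$-modules over $\overline{\mathbb F}_p$. They therefore have the same Jordan type, and both are free of rank two over $\mathcal O=\Fp[g]/(g-1)^d$. The $\Fp$-determinant of a matrix over $\mathcal O$ is the $d$-th power of the determinant of its reduction modulo $g-1$. Hence $Q_s^2$ is congruent to a constant times $q^d$, where $q\in\Fp[z]$ has degree at most two.

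If $p$ is odd, put $\Delta=q^{(p-1)/2}$. If $p=2$, then $q^3$ is a square, and we write $q=\Delta^2$. In both cases $\deg\Delta\le p-1$, and for some constant $a'\in\Fp$,
\[
Q_s(z)\equiv a'\Delta(z)^{p+1}=a'\Delta(z)\Delta(z^p)\pmod p .
\]
The coefficients of $z$ and of $z^p$ on the right both equal $a'\Delta(0)\Delta'(0)$.
\end{proof}

\subsection{The group $\Z_p\times\Z_p$}

Let $P=C_1\times C_2$ with $|C_i|=p$, and regard $C_1$ and $C_2$ as $P$-sets. Put
\[
I_i=I_{C_i},\qquad M=I_{C_1\sqcup C_2},\qquad Y=I_P\otimes I_1\otimes I_2,\qquad L=M\oplus I_P\oplus I_1\oplus I_2 .
\]
The construction below is a geometric form of a relation between relative syzygies due to Bouc \cite{Bo}.

\begin{prp}\label{prp:elem}
There is $x\in\K_0^P(T)$ with $\ch x\in\Lambda^4L$ and $\ch x\notin\Pi(P,L)$.
\end{prp}

\begin{proof}
The barycentric subdivision of $C_1*C_2$ is a connected invariant subgraph of $(C_1\sqcup C_2)*P$ containing all the vertices. The other edges are permuted freely, so this subgraph is an equivariant retract. After suspension we obtain a map $\Theta_{C_1}\wedge\Theta_{C_2}\to\Theta_{C_1\sqcup C_2}\wedge\Theta_P$. On homology it induces a $P$-map $j:I_1\otimes I_2\to M\otimes I_P$ with an equivariant left inverse $\rho$.

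Apply this map to one copy of $\Theta_{C_1}\wedge\Theta_{C_2}$ in the external product of the classes $x_{C_1}$ and $x_{C_2}$ of \eqref{eq:omega}. We obtain $x\in\K_0^P(T)$ with
\[
\ch x=\pm(j\otimes1)(\omega_{C_1}\otimes\omega_{C_2})\in M\otimes Y\subset\Lambda^4L .
\]
Define $\Phi$ on $M\otimes Y$ as $\rho\otimes1$ followed by the pairings dual to $\omega_{C_1}$ and $\omega_{C_2}$. Let $\Phi$ be zero on the summands of $\Lambda^{\mathrm{even}}L$ of the other multidegrees. Then $\Phi$ is invariant and $\Phi(\ch x)=\pm(p-1)^2$.

Let $s=a\,v_1\wedge\dots\wedge v_k\wedge\exp(b)$ be nonzero, pure and invariant. The span of the $v_i$ is invariant, and by averaging we may take $b$ invariant. Now $L_\Q=\Q v\oplus L^0$, where $v\in M$ spans the fixed vectors and $L^0$ is the invariant complement. Thus $b\in\Lambda^2L^0$, and the span of the $v_i$ either contains $v$ or lies in $L^0$. Consequently the component of $s$ in $M\otimes Y$ lies, rationally, either in $v\otimes Y$ or in $(I_1\oplus I_2)\otimes Y$.

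View $\Phi$ as a $P$-map $Y\to M^*$. It turns this component into a $P$-endomorphism $A$ of $M$ with trace $\Phi(s)$. Rationally, the image of $A$ lies in the line through $v$ or in $I_1\oplus I_2$. Let $t_0,t_1,t_2$ be the traces of $A$ on the three isotypic components $\Z v$, $I_1$, $I_2$ of $M$. Then $t_1=0$ or $t_0=0$.

On $M/I_2\cong\Z[C_1]$ the map $A$ is a circulant matrix of size $p$, so $t_0+t_1\equiv0\pmod p$. In the same way $t_0+t_2\equiv0$. Hence all three traces are divisible by $p$, and so is $\Phi(s)=t_0+t_1+t_2$. Now apply $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:B}, (a) implies (b) and (c).

Suppose that $p^2$ divides $|F|$, and choose a subgroup $P$ of order $p^2$. Propositions \ref{prp:cyclic} and \ref{prp:elem} give a faithful $P$-lattice $L$ and a class $x\in\K_0^P(T)$ such that $\ch x$ has no component of degree zero and $\ch x\notin\Pi(P,L)$. Put
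\[
L_1=\Z[F]\otimes_{\Z[P]}L,\qquad\widetilde L=L_1\oplus L_1^* .
\]
The group $F$ acts faithfully on $\widetilde L$. Let $\te$ be an irrational multiple of the standard symplectic form on $\widetilde L$. Then $\te$ is invariant and $A_\te$ is simple.

Let $i:L\to\widetilde L$ and $u:\widetilde L\to L$ be the inclusion of, and the projection onto, the summand $1\otimes L$. These are $P$-maps with $ui=1$ and $ugi=0$ for $g\notin P$. So the class $\widetilde x=\Ind_P^Fi_*x$ satisfies $u_*\ch\widetilde x=\ch x$. Since
\[
u_*\Pi(F,\widetilde L)\subset u_*\Pi(P,\widetilde L)\subset\Pi(P,L),
\]
we conclude that $\mu_\te(\widetilde x)\notin\cH(F)$. Thus (b) fails. For large $k$, the element $\mu_\te(\widetilde x)+k[1]$ is the class of a projective module and does not lie in $\cH(F)$. So (c) fails as well.
\end{proof}

\begin{rmk}
The obstruction does not depend on the details of Definition \ref{def:heis}. By Remark \ref{rmk:rieffel}, each of Rieffel's standard modules has a pure Chern character. So the proof shows that $\K_0(B_\te)$ is still not generated if we allow \emph{every} $G$-equivariant structure on every standard module, for all $G\subset F$, and induce up to $F$.
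\end{rmk}

\section{The classical actions - revisited}

\begin{cor}\label{cor:free}
Let $F=\Z_m$ act freely on $\Z^n\setminus\{0\}$, and suppose that the odd part of $m$ is square-free. Then Heisenberg modules generate $\K_0(A_\te\rtimes F)$ for every invariant $\te$. If $\te$ has an irrational entry, then cancellation holds, every class of positive trace is the class of a projective module, and every projective module is a direct sum of Heisenberg modules.
\end{cor}

\begin{proof}
For $g\ne1$ the subgroup $(1-g)\Z^n$ has finite index, so a form with an irrational entry is $F$-irrational. Now use Theorems \ref{thm:B} and \ref{thm:cone}.
\end{proof}

This covers the free actions of $\Z_2,\Z_3,\Z_4$ and $\Z_6$ in every dimension. It also covers the four-dimensional actions of $\Z_5,\Z_8,\Z_{10}$ and $\Z_{12}$ studied by Jeong and Lee \cite{JL}. For odd prime order the proof gives a shorter list of generators.

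\begin{cor}
Let $F$ have odd prime order $p$ and act freely on $\Z^n\setminus\{0\}$. For every invariant $\te$, the group $\K_0(A_\te\rtimes F)$ is generated by
\begin{itemize}
\item the image of $\K_0(A_\te)$;
\item the spectral projections of the unitaries $j_y(\delta_g)$, for $y\in T^F$ and $g$ a generator of $F$;
\item the metaplectic modules $\mathscr S(\R^{n/2})$, that is, the Heisenberg modules with $G=F$, $L'=L$, $y=0$ and $r=1$.
\end{itemize}
\end{cor}

\begin{proof}
At the prime $p$, the first and third families generate, by Lemma \ref{lem:prime} and the proof of Corollary \ref{cor:nondeg}. At every other prime, the first part of the proof of Theorem \ref{thm:gen} shows that the first two families generate.
\end{proof}

\begin{exa}\label{ex:six}
Take $p=2$ in Proposition \ref{prp:cyclic}. Then $\Z_4$ acts on $\Z^6$ by two copies of the companion matrix of $t^3+t^2+t+1$. Let $\te=-z\varphi$ with $0<z<1$ transcendental, so that $A_\te$ is simple. By \eqref{eq:trace}, the class $\mu_\te(x_P)$ has trace $3z/4$. Since $z$ is the trace of a class induced from $A_\te$, and $A_\te\rtimes\Z_4$ has tracial rank zero and a unique trace, this algebra contains a projection of trace $z/4$. On the other hand, every integer combination of traces of Heisenberg modules has the form
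\[
\tfrac14(a_0+a_1z+a_2z^2+a_3z^3),\qquad a_i\in\Z,\quad a_1\equiv a_2\pmod2 .
\]
So Heisenberg modules do not generate the range of the trace.
\end{exa}

\begin{qst}
The following problems remain open.
\begin{itemize}
\item We have not computed the finite group $\K_0(A_\te\rtimes F)/\cH(F)$ when it is nonzero. Is its exponent bounded in terms of $F$ alone?
\item The classes of Section 7 are constructed topologically. Do the corresponding modules have natural realisations on spaces of functions?
\item Does Theorem \ref{thm:B} extend to twisted group C*-algebras of crystallographic groups that are not semidirect products?
\end{itemize}
\end{qst}

\end{document}
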